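# A short proof of Li's K-theory formula for inverse semigroup C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin Li computed the K-theory of the reduced C\*-algebra of a strongly 0-E-unitary inverse semigroup in terms of its maximal subgroups, assuming the Baum–Connes conjecture. We give a short proof of the full theorem, including its KK-theoretic form. Apart from the Going-Down principle, it uses only textbook facts. The main observation is that the crossed products by finite subgroups which must be compared are spanned by locally finite semigroups. The proof also applies under a weaker hypothesis than Li's.

## 1. Introduction

Let $S$ be an inverse semigroup with zero. Write $s^*$ for the inverse of $s$, $E$ for the set of idempotents, and $X^\times$ for $X\setminus\{0\}$. The algebra $C^*_\lambda(S)$ is generated by the regular representation on $\ell^2S^\times$, given by $\lambda_s\delta_x=\delta_{sx}$ if $s^*s\ge xx^*$ and $\lambda_s\delta_x=0$ otherwise.

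Two elements of $E^\times$ lie in the same *orbit* if they equal $s^*s$ and $ss^*$ for some $s\in S$. Let $D\subseteq E^\times$ be a set of orbit representatives. For $d\in D$ let $S_d$ be the group $\{s: s^*s=ss^*=d\}$.

A map $\sigma$ from $S^\times$ to a group is a *partial homomorphism* if $\sigma(st)=\sigma(s)\sigma(t)$ whenever $st\ne0$. It is *idempotent pure* if $\sigma^{-1}(1)=E^\times$.

**Theorem 1** (Li [Li, Theorems 1.1 and 3.18]). *Let $S$ be a countable inverse semigroup with an idempotent pure partial homomorphism to a countable group $G$. Let $i_d:C^*_\lambda(S_d)\to C^*_\lambda(S)$ be induced by the inclusion $S_d\subseteq S$.*

*(I) If $G$ satisfies the Baum–Connes conjecture with coefficients, then the $i_d$ induce an isomorphism*
$$\bigoplus_{d\in D}K_*(C^*_\lambda(S_d))\;\cong\;K_*(C^*_\lambda(S)).$$

*(II) If $G$ satisfies the strong Baum–Connes conjecture [CELY, Definition 3.4.17], then the class with components $[i_d]$ is a KK-equivalence from $\bigoplus_{d\in D}C^*_\lambda(S_d)$ to $C^*_\lambda(S)$.*

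As in [Li], countability of $G$ is no restriction, since one can pass to the subgroup generated by $\sigma(S^\times)$. Li needs the conjecture in (I) for only two coefficient algebras, and we need it for the same two (§4.1).

### Previous work

Cuntz, Echterhoff and Li [CEL1, CEL2] proved the formula for global group actions. Norling [No] deduced it for certain 0-F-inverse semigroups. Li's proof of Theorem 1 writes $C^*_\lambda(S)$ as a partial crossed product, applies the Abadie–Exel theory of Morita enveloping actions, and then passes through fifteen auxiliary results.

Miller [Mi], in the torsion-free case, and Li and Miller [LM], in general, proved the formula whenever the universal groupoid of $S$ is Hausdorff and both it and the groups $S_d$ satisfy the Baum–Connes conjecture. Their method is the ABC spectral sequence for groupoid correspondences, and [LM] describes the proof as long and technical. Cortiñas and Li [CL] prove algebraic analogues. To my knowledge, Li's original argument is the simplest existing proof of Theorem 1.

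### What is new

We keep two ideas from [CEL1, CEL2, Li]: comparison with a "discrete" algebra, and the Going-Down principle. Our comparison map is Li's map $\Phi$, written as an inclusion.

The simplification comes from working in the semigroup $M$ of $G\times G$ matrices with a single entry from $S$. Each subgroup $H\le G$ determines a subsemigroup $M_H$. The crossed product of the comparison map by $H$ is just the comparison map of $M_H$, and $M_H$ is locally finite when $H$ is finite. This reduces the theorem to a statement about finite semigroups in which no group acts.

| In [Li] | Here |
|---|---|
| Möbius inversion and a nilpotence argument in equivariant KK-theory (§3.3) | A full corner and the five lemma (Lemma 3) |
| Five lemmas building an equivariant inductive limit (§3.2) | One induction on words (Lemma 4) |
| Partial actions, two Morita equivalences, and a Kasparov product to track them (§§2.2, 2.3, 3.4) | One unitary (Lemma 5) |
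| A cocycle conjugacy and imprimitivity (§3.4) | A full corner (end of §3) |

The complete proof is in §§2–3 and uses no result of [Li]. Section 4 shows that it also gives Li's formulas for partial crossed products and semigroup C\*-algebras directly. It further shows that idempotent purity can be weakened to local finiteness of $\sigma^{-1}(1)\cup\{0\}$.

The three lemmas adapt classical ideas. Lemma 3 follows Munn's analysis of finite semigroup algebras by ideals [Mu]. Lemma 4 uses the state elimination of Kleene and McNaughton–Yamada [MY], a known route to local finiteness theorems of Brown's type [Br, LPW]. Local finiteness is also used in [CL], for proper groupoids. Lemma 5 is a concrete case of duality for coactions [Ka].

## 2. Preliminaries

### Standard tools

A *K-equivalence* is a homomorphism inducing isomorphisms on $K_0$ and $K_1$. We use continuity of K-theory, the six-term exact sequence, and the following facts.

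**(T1)** If $p$ is a full projection in the multiplier algebra of a separable C\*-algebra $C$, then the inclusion $pCp\subseteq C$ is a KK-equivalence. A K-equivalence between separable AF algebras is a KK-equivalence, by the universal coefficient theorem. See [Bl].

**(T2)** (Fell absorption [BO, Proposition 4.1.7].) Let $C$ be a C\*-algebra of operators normalised by a unitary representation $u$ of a discrete group $H$. Let $L$ be a nonzero multiple of the left regular representation of $H$. Then $c\delta_k\mapsto cu_k\otimes L_k$ extends to a faithful representation of $C\rtimes_rH$.

**(T3)** (Going-Down [CEO], [MN, Theorem 9.3]; see also [CELY, §3.5].) Let $G$ be countable, and let $\phi:B\to A$ be an equivariant homomorphism of separable $G$-C\*-algebras.

* If $\phi\rtimes F$ is a K-equivalence for every finite $F\le G$, and $G$ satisfies the Baum–Connes conjecture for $A$ and $B$, then $\phi\rtimes_rG$ is a K-equivalence.
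* If every such $\phi\rtimes F$ is a KK-equivalence, and $G$ satisfies the strong Baum–Connes conjecture, then $\phi\rtimes_rG$ is a KK-equivalence.

### The theorem in operator form

By a *∗-semigroup* we mean a set $T$ of partial isometries on a Hilbert space that contains $0$ and is closed under products and adjoints. Its closed linear span is a C\*-algebra, which we denote by $C^*(T)$. A semigroup is *locally finite* if every finite subset generates a finite subsemigroup.

An operator $x$ on $\mathcal H=\bigoplus_{g\in G}\mathcal H_g$ has *degree* $k$ if $x\mathcal H_g\subseteq\mathcal H_{kg}$ for all $g$. A nonzero operator has at most one degree. Degrees multiply under products and are inverted by adjoints.

**Theorem 2.** *Let $G$ be a countable group and $S$ a countable ∗-semigroup on $\mathcal H=\bigoplus_{g\in G}\mathcal H_g$. Assume that*

*(a) $S^\times$ is linearly independent;*

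*(b) every $s\in S^\times$ has a degree $\sigma(s)$;*

*(c) the semigroup $N=\sigma^{-1}(1)\cup\{0\}$ is locally finite.*

*Let $E$ be the set of projections in $S$, and define $D$ and $S_d$ as before. Then (I) and (II) hold for the inclusions $i_d:C^*(S_d)\to C^*(S)$.*

**Theorem 2 implies Theorem 1.** Grade $\ell^2S^\times$ by $\mathcal H_g=\ell^2(\sigma^{-1}(g))$. Then $\lambda_s$ has degree $\sigma(s)$, which gives (b). Condition (c) holds because idempotents commute.

For (a), take a nontrivial linear combination $\sum c_s\lambda_s$ over $S^\times$, and choose $e$ maximal in $\{s^*s:c_s\ne0\}$. The combination sends $\delta_e$ to $\sum_{s^*s=e}c_s\delta_s\ne0$. We may therefore identify $S$ with $\lambda(S)$ and apply Theorem 2.

It remains to identify $C^*(S_d)$. Since $N=E$, the map $\sigma$ is injective on the group $S_d$. So $S_d$ freely permutes the summands of $d\mathcal H=\bigoplus_g d\mathcal H_g$, and acts on $d\mathcal H$ by a nonzero multiple of its regular representation. It vanishes on $(d\mathcal H)^\perp$. Hence $C^*(S_d)=C^*_\lambda(S_d)$. ∎

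## 3. Proof of Theorem 2

We may assume $S\neq\{0\}$. Write $\varepsilon_{x,y}$ for matrix units and put $\mathcal K=\mathcal K(\ell^2E^\times)$. On $\mathcal H\otimes\ell^2G$ consider the ∗-semigroup
$$M=\{s\otimes\varepsilon_{g,h}: s\in S,\ g,h\in G\}.$$
By (a), $M^\times$ is linearly independent. Grade $\mathcal H\otimes\ell^2G$ by placing $\mathcal H_k\otimes\delta_h$ in degree $hk$. Then $s\otimes\varepsilon_{g,h}$ has degree $g\sigma(s)h^{-1}$. For a subgroup $H\le G$, let $M_H$ be the ∗-subsemigroup consisting of $0$ and the elements with degree in $H$. Thus $M_G=M$, and $M_1$ corresponds to the trivial subgroup.

For $t=s\otimes\varepsilon_{g,h}\in M^\times$ put
$$b_t=t\otimes\varepsilon_{ss^*,\,s^*s}\in C^*(M)\otimes\mathcal K .$$
Multiplying matrix units gives
$$b_t^*=b_{t^*},\qquad b_tb_x=\begin{cases}b_{tx}&\text{if }t^*t=xx^*,\\ 0&\text{otherwise.}\end{cases}\tag{1}$$
So every ∗-subsemigroup $T\subseteq M$ yields an inclusion of separable C\*-algebras
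$$\phi_T:\quad B(T):=\overline{\operatorname{span}}\{b_t:t\in T^\times\}\ \hookrightarrow\ A(T):=C^*(T)\otimes\mathcal K .$$
We show that $\phi_T$ is a K-equivalence for finite $T$, then for $T=M_F$ with $F$ finite, and finally for $T=M$.

**Lemma 3.** *If $T$ is finite, then $\phi_T$ is a K-equivalence.*

*Proof.* We use induction on $|T|$, the case $T=\{0\}$ being trivial. Represent the finite-dimensional C\*-algebra $C^*(T)$ faithfully by finite matrices. Let $r>0$ be the largest rank of an element of $T$, and let $I\subsetneq T$ consist of the elements of smaller rank.

The set $I$ is a self-adjoint ideal of the semigroup $T$, so $A(I)$ and $B(I)$ are ideals of $A(T)$ and $B(T)$. Linear independence of $T^\times$ gives $B(T)\cap A(I)=B(I)$. Hence $\phi_T$ induces an embedding
$$B(T)/B(I)\hookrightarrow A(T)/A(I).$$
By the induction hypothesis, the five lemma and (T1), it suffices to show that its image is a full corner.

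For a nonzero projection $e=c\otimes\varepsilon_{g,g}$ in $T$ write $\bar e=c$, so that $b_e=e\otimes\varepsilon_{\bar e,\bar e}$. By (1), the sum $p$ of all these $b_e$ is the unit of $B(T)$. It is full in $A(T)$, because for $t\in T^\times$ and $e=t^*t$ we have
$$t\otimes\varepsilon_{c,c'}=(t\otimes\varepsilon_{c,\bar e})\,b_e\,(e\otimes\varepsilon_{\bar e,c'}).$$

The corner $pA(T)p$ contains $B(T)$. It is spanned by the elements $x\otimes\varepsilon_{\bar e,\bar f}$ with $x=etf$, where $t\in T$ and $e,f\in T^\times$ are projections. If $x\in I$, this element lies in $A(I)$. Otherwise the projections $xx^*\le e$ and $x^*x\le f$ have the maximal rank $r$. Then $xx^*=e$ and $x^*x=f$, so the element is $b_x$. Thus $pA(T)p$ and $B(T)$ have the same image modulo $A(I)$. ∎

**Lemma 4.** *If $F\le G$ is finite, then $M_F$ is locally finite.*

*Proof.* Fix a finite set $Y\subseteq S^\times$. For finite $V\subseteq G$, let $P(V)$ be the set of products $y_1\cdots y_n$, with $n\ge1$ and $y_i\in Y$, such that
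$$\sigma(y_1)\cdots\sigma(y_k)\in V\qquad\text{for }0<k<n.$$
We claim that $P(V)$ is finite, and use induction on $|V|$. Clearly $P(\emptyset)=Y$.

Let $V=V'\sqcup\{v\}$. Cut a word $y_1\cdots y_n$ as above after each position $k<n$ at which $\sigma(y_1)\cdots\sigma(y_k)=v$. The first piece lies in $P(V')$, and all later pieces lie in $P(v^{-1}V')$. Both sets are finite by induction. Each piece between two cuts also lies in $N$. Therefore
$$P(V)\subseteq P(V')\ \cup\ P(V')\cdot R\cdot P(v^{-1}V'),$$
where $R$ is the monoid generated by $N\cap P(v^{-1}V')$. By (c), $R$ is finite, and the claim follows.

Now take finitely many elements of $M_F^\times$. They have the form $y\otimes\varepsilon_{g,h}$, with $y$ in a finite set $Y$ and $g,h$ in a finite set $\Sigma$. A nonzero product of them has the form $y_1\cdots y_n\otimes\varepsilon_{g,h}$ with $g,h\in\Sigma$. All its initial subproducts lie in $M_F^\times$, so $y_1\cdots y_n\in P(\Sigma^{-1}F\Sigma)$. Hence there are only finitely many such products. ∎

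Let $L$ be the left regular representation of $G$, and put $u_k=1\otimes L_k\otimes1$ on $\widetilde{\mathcal H}=\mathcal H\otimes\ell^2G\otimes\ell^2E^\times$.

**Lemma 5.** *The group $G$ acts on $A(M_1)$ and $B(M_1)$ by $\operatorname{Ad}u$. For every $H\le G$, the map $\phi_{M_1}\rtimes_rH$ is isomorphic to $\phi_{M_H}$.*

*Proof.* Let $C$ stand for $A$ or $B$. We have $L_k\varepsilon_{g,h}L_k^*=\varepsilon_{kg,kh}$ and $\varepsilon_{g,h}L_k=\varepsilon_{g,k^{-1}h}$. So conjugation by $1\otimes L_k$ preserves $M_1$, and right multiplication by it maps $M_1$ onto the elements of $M$ of degree $k$. Neither operation changes the entry $s$, so both are compatible with $t\mapsto b_t$. It follows that $u$ normalises $C(M_1)$ and that
$$C(M_H)=\overline{\operatorname{span}}\{cu_k: c\in C(M_1),\ k\in H\}.$$

Grade $\widetilde{\mathcal H}$ through its first two tensor factors. Then $cu_k$ has degree $k$ for $c\in C(M_1)$. Define a unitary $W$ on $\widetilde{\mathcal H}\otimes\ell^2G$ by $W(\xi\otimes\eta)=\xi\otimes L_m\eta$ for $\xi\in\widetilde{\mathcal H}_m$. Since $L_{km}L_m^*=L_k$, we get
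$$W(cu_k\otimes1)W^*=cu_k\otimes L_k .$$
By (T2), $c\delta_k\mapsto cu_k$ is therefore an isomorphism $C(M_1)\rtimes_rH\to C(M_H)$. The formula is the same for $A$ and $B$, so these isomorphisms intertwine the inclusions. ∎

**Conclusion of the proof.** Let $F\le G$ be finite. By Lemma 4, $M_F$ is the union of an increasing sequence of finite ∗-subsemigroups. By Lemma 3 and continuity, $\phi_{M_F}$ is a K-equivalence between AF algebras, and hence a KK-equivalence. By Lemma 5 and (T3), the inclusion
$$\phi_M:\ B(M)\hookrightarrow C^*(S)\otimes\mathcal K(\ell^2G)\otimes\mathcal K$$
is a K-equivalence in case (I) and a KK-equivalence in case (II).

Let $q=1\otimes\varepsilon_{1,1}\otimes 1_D$, where $1_D$ is the projection onto $\ell^2D$. For $t=s\otimes\varepsilon_{g,h}\in M^\times$, we have $qb_t=b_t$ if $g=1$ and $ss^*\in D$, and $qb_t=0$ otherwise. So $q$ is a multiplier of $B(M)$. Since $D$ meets each orbit only once,
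$$qB(M)q=\bigoplus_{d\in D}C^*(S_d)\otimes\varepsilon_{1,1}\otimes\varepsilon_{d,d}.$$
This corner is full. Indeed, given $t$, choose $y\in S$ with $y^*y=s^*s$ and $yy^*\in D$, and put $x=y\otimes\varepsilon_{1,h}$. Then $b_t=b_tb_x^*\,q\,b_x$.

By (T1), the restriction of $\phi_M$ to this corner is again a K-equivalence in case (I) and a KK-equivalence in case (II). On the summand $C^*(S_d)$ it is $i_d$ tensored with a rank-one projection. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Complements

### 4.1. The coefficient algebras

In (I) we used the Baum–Connes conjecture only for $A(M_1)$ and $B(M_1)$. In the setting of Theorem 1, this is exactly the hypothesis of [Li, Theorem 3.18(I)].

Indeed, Li's algebra $A$ is the closed span of the $\lambda_s\otimes\varepsilon_{g,h}$ with $\sigma(s)=g^{-1}h$. So $A(M_1)=A\otimes\mathcal K$, with the trivial action on $\mathcal K$. This stabilisation does not affect the conjecture.

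Since $\sigma$ is injective on maximal subgroups, an element of $M_1^\times$ is determined by its source and range projections. By (1), the $b_t$ with $t\in M_1^\times$ are therefore matrix units. Hence $b_{s\otimes\varepsilon_{g,h}}\mapsto\varepsilon_{(ss^*,g),(s^*s,h)}$ identifies $B(M_1)$ equivariantly with Li's algebra $\mathcal A$.

### 4.2. Partial crossed products and semigroup C\*-algebras

Let $\mathcal V$ be a family of nonempty sets such that $\mathcal V\cup\{\emptyset\}$ is closed under finite intersections. It is *independent* if no member is a finite union of strictly smaller members. In that case the indicator functions $1_V$ are linearly independent. To see this, choose a maximal $V$ occurring in a nontrivial combination, and evaluate at a point of $V$ outside all the other sets that occur.

Nonzero operators of distinct degrees are also linearly independent, so (a) holds in both examples below. In both, $N$ consists of commuting projections. Thus (c) holds, and $C^*(S_d)=C^*_\lambda(S_d)$ as in §2.

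*Partial crossed products.* Let $G$ act partially on a second countable space $X$, with domains $U_g$ and an invariant regular basis $\mathcal V$. Thus $\mathcal V$ is an invariant independent family of compact open sets, and the $1_V$ with $V\subseteq U_g$ span a dense subspace of $C_0(U_g)$. The set
$$S=\{1_V\delta_g: g\in G,\ V\in\mathcal V,\ V\subseteq U_g\}\cup\{0\}$$
is a ∗-semigroup with closed span $C_0(X)\rtimes_rG$. In a faithful regular representation, $1_V\delta_g$ has degree $g$. The orbits of projections are the $G$-orbits in $\mathcal V$, and the groups $S_d$ are the stabilisers $G_V$. Under the hypothesis of (I), Theorem 2 gives
$$K_*(C_0(X)\rtimes_rG)\cong\bigoplus_{[V]\in G\backslash\mathcal V}K_*(C^*_\lambda(G_V)),$$
which is [Li, Theorem 1.2].

*Semigroups.* Let $P\subseteq G$ be a subsemigroup whose nonempty constructible right ideals form an independent family. Grade $\ell^2P$ by placing $\delta_p$ in degree $p$. Let $S$ be the ∗-semigroup generated by the left translations, so that $C^*(S)=C^*_\lambda(P)$. Each nonzero element of $S$ has the form $L_g1_X$ with $X$ constructible, and has degree $g$. The orbit relation is generated by $X\sim pX$, and $S_{1_X}$ is by definition Li's group $P_X$. So Theorem 2 gives [Li, Corollary 1.3].

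For a right LCM monoid the nonempty constructible ideals are the sets $pP$. They are independent and form a single orbit, whose group is the unit group of $P$. This gives [Li, Corollary 1.4].

In all these cases, (II) gives the corresponding KK-equivalence.

### 4.3. Weakening idempotent purity

**Corollary 6.** *Theorem 1 holds for every partial homomorphism $\sigma:S^\times\to G$ such that $\sigma^{-1}(1)\cup\{0\}$ is locally finite.*

*Proof.* The verification of (a) and (b) in §2 did not use idempotent purity, so Theorem 2 applies. It remains to show that the representation $\pi$ of $\Gamma=S_d$ on $d\mathcal H$ is weakly equivalent to the regular representation.

Let $\Lambda=\ker(\sigma|_\Gamma)$, a locally finite group. The unitary $W$ of Lemma 5, built from the grading of $d\mathcal H$, gives $\pi\otimes1\cong\pi\otimes(L\circ\sigma)$. The right side is a multiple of $\operatorname{Ind}_\Lambda^\Gamma(\pi|_\Lambda)$.

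By (a), $\pi$ is injective on the group algebra $\mathbb C\Lambda$. This algebra is a directed union of finite-dimensional C\*-algebras, so it has a unique C\*-norm. Thus $\pi|_\Lambda$ is weakly equivalent to the regular representation of $\Lambda$. Induction preserves weak equivalence and takes the regular representation of $\Lambda$ to that of $\Gamma$. ∎
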